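\documentclass[onecolumn,preprintnumbers]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Exact four-dimensional General Relativity and its cosmological constant from Einstein-Chern-Simons gravity on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Five-dimensional Einstein-Chern-Simons gravity has been reduced to four dimensions by inserting a chosen warp factor and a chosen profile of the gauge field $h^a$ into the action. This gives a vacuum Einstein equation whose cosmological constant depends on the compactification radius $r_c$. We replace that substitution by an exact solution of the five-dimensional boundary value problem, and we include matter. The extra dimension is an interval between a wall of fixed extrinsic curvature $1/y_0$ and a brane. As in earlier work, the torsion vanishes and the normal components $e^4$ and $h^4$ are held fixed. No form is assumed for the dependence on the fifth coordinate.

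We prove that the resulting theory is equivalent to four-dimensional General Relativity. Every solution of the Einstein equations with matter lifts to five dimensions, and every five-dimensional solution obeying an explicit nondegeneracy condition is such a lift. There are thus no Kaluza-Klein corrections for any value of $r_c$, and black holes and $\Lambda$CDM cosmology are reproduced exactly. Newton's constant and $\Lambda$ are obtained in closed form, with $\Lambda\to2/(\pi r_c+y_0)^2$ in the strong-field regime. We also show that the condition on $e^4$ can be traded for an equation that fixes $r_c$, whereas the condition on $h^4$ cannot be removed without losing the Kottler black hole.
\end{abstract}

\maketitle

\section{Introduction}

In odd dimensions, gravity admits Chern-Simons actions in which the vielbein $e^a$ and the spin connection $\omega^{ab}$ belong to one gauge field~\cite{cham}. Einstein-Chern-Simons (EChS) gravity~\cite{imprs} is the five-dimensional theory of this kind for the algebra $\mathfrak B_5$. It contains two further one-forms, $h^a$ and $k^{ab}$. Up to a total derivative, its Lagrangian is $\mathcal L/8\kappa_5$, with
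\begin{equation}
\mathcal L=\varepsilon_{abcde}\Big[\tfrac23R^{ab}e^ce^de^e+s\,R^{ab}R^{cd}(h^e+\alpha e^e)+2s\,R^{ab}Dk^{cd}e^e\Big].
\label{L}
\end{equation}
Here $s=\pm l^2\neq0$, the two signs corresponding to the anti-de Sitter and de Sitter versions of the algebra. In the usual notation, $\alpha=\alpha_1/\alpha_3$ and $\alpha_3=1/8\kappa_5$.

A Randall-Sundrum~\cite{rs} reduction of \eqref{L} was carried out in Refs.~\cite{diaz,gomez}. There the torsion vanishes, $e^4=r_c\,d\phi$ and $h^4=0$. The fields $e^m$ and $h^m$ are given a chosen profile, a constant plus $\sin\phi$, and the action is integrated over $\phi$. Cataldo, Lepe, Riquelme and Salgado~\cite{cataldo} then took the four-dimensional field $\tilde h_{\mu\nu}$ proportional to the metric. They obtained the vacuum Einstein equations, with a cosmological constant that is a rational function of $l^2\tilde h$ and $r_c$ and tends to $3/(4r_c^2)$ for large $l^2\tilde h$.

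This result leaves three questions open. First, the five-dimensional equations are not checked, and we show below that the chosen profile violates them. Second, the action contains no matter, although the proposed application is $\Lambda$CDM cosmology. Third, the observed $\Lambda$ calls for an extra dimension of Hubble size, and Ref.~\cite{cataldo} does not decide whether this is compatible with tests of gravity.

We address all three. We keep the conditions on the torsion, $e^4$ and $h^4$, drop the profiles, and solve the remaining five-dimensional equations on an interval. The proportionality between $h^m$ and $e^m$ is required only on the brane. The outcome, Theorem~\ref{main}, is an equivalence with four-dimensional General Relativity (GR) coupled to matter. Its central step is a rigidity property: the field equations force the bulk to be a truncated cone over the brane, with no symmetry assumed.

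Several ingredients have precedents. Hassa\"{\i}ne, Troncoso and Zanelli~\cite{htz} used a linear warp factor in Poincar\'e Chern-Simons gravity and found the linearized Einstein equations on a de Sitter domain wall. Reductions of Chern-Simons gravity have been studied by truncating fields~\cite{nastase,morales} and through gauged Wess-Zumino-Witten terms~\cite{awz}. An extra scalar condition on the four-dimensional curvature is a known obstacle to such reductions~\cite{barcelo,nastase}. Einstein equations also arise on codimension-two Gauss-Bonnet branes under assumptions on the nearby bulk~\cite{bostock}, and vacuum Einstein metrics provide a class of bulk solutions in wedge holography~\cite{miao}. Our boundary terms are adapted from Refs.~\cite{myers,motz}. What is new here, to our knowledge, is a nonlinear correspondence that includes matter and holds in both directions.

Section~\ref{sec:einstein} sets up the problem and proves the equivalence. Section~\ref{sec:spherical} treats the Kottler black hole and the two equations conjugate to $e^4$ and $h^4$. Section~\ref{sec:cosmology} discusses $\Lambda$CDM cosmology, the regimes of $\Lambda$ and the size of the interval. Section~\ref{sec:conclusions} collects the results and their limitations.

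\section{Einstein Field Equations from the Five-Dimensional Theory}
\label{sec:einstein}

\subsection{Bulk Equations}

Indices $a,b,\dots$ run from $0$ to $4$ and $m,n,p,q$ from $0$ to $3$. The signature is mostly plus, $\varepsilon_{mnpq4}=\varepsilon_{mnpq}$, and wedge products are implicit. A prime denotes $\partial_y$, where $y$ is the fifth coordinate, and a tilde marks quantities on the brane. We choose the orientation so that $\varepsilon_{mnpq}\tilde e^m\tilde e^n\tilde e^p\tilde e^q=24\,\mathrm{vol}$. Then
\begin{equation}
\delta\,\frac1{2\kappa}\int\!\sqrt{-\tilde g}\,(\tilde R-2\Lambda)\,d^4x
=\frac1{2\kappa}\int\varepsilon_{mnpq}\,\tilde e^m\Big(\tilde R^{np}-\frac\Lambda3\tilde e^n\tilde e^p\Big)\delta\tilde e^q .
\label{EH}
\end{equation}

Define
\begin{equation}
T^a=De^a,\qquad \Phi^{ab}=e^ae^b+s\,Dk^{ab},\qquad \Psi^a=Dh^a+k^a{}_be^b .
\end{equation}
Varying \eqref{L} with respect to $h$, $e$, $k$ and $\omega$ gives, in that order~\cite{imprs},
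\begin{align}
\mathcal H_e&\equiv\varepsilon_{abcde}R^{ab}R^{cd}=0,\label{eqh}\\
\mathcal E_e&\equiv\varepsilon_{abcde}R^{ab}\big(2\Phi^{cd}+s\alpha R^{cd}\big)=0,\label{eqe}\\
&\varepsilon_{abcde}R^{ab}T^c=0,\label{eqk}\\
&\varepsilon_{abcde}\big[(\Phi^{ab}+s\alpha R^{ab})T^c+sR^{ab}\Psi^c\big]=0.\label{eqw}
\end{align}
Holding $e^4$ and $h^4$ fixed removes the equations $\mathcal E_4=0$ and $\mathcal H_4=0$. We retain all the others.

These equations already exclude a smooth warped circle. For a torsion-free metric $dy^2+f(y)^2\tilde g$ one has
\[
R^{mn}=\tilde R^{mn}-f'^2\tilde e^m\tilde e^n,\qquad R^{m4}=f''dy\,\tilde e^m .
\]
The equation $\mathcal H_q=0$ becomes
\begin{equation}
f''\,\big(\tilde G_{\mu\nu}+3f'^2\,\tilde g_{\mu\nu}\big)=0 .
\end{equation}
If $f''\ne0$ on an interval, then $f'^2$ takes several values there, and the bracket cannot vanish for all of them. Hence $f''\equiv0$, whatever $h^a$ and $k^{ab}$ are. In particular, the profile of Refs.~\cite{diaz,gomez} is not a solution. A nontrivial compact warped dimension needs boundaries.

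\subsection{Boundary Conditions}

Let $M=\Sigma\times[y_0,L]$, with $y_0>0$ and
\begin{equation}
L=y_0+\pi r_c .
\end{equation}
We call $y=y_0$ the wall and $y=L$ the brane. The fields are smooth on $M$, the vielbein is invertible, and
\begin{equation}
e^4=dy,\qquad h^4=0,\qquad e^m=e^m_\mu(x,y)\,dx^\mu,\qquad h^m=h^m_\mu(x,y)\,dx^\mu .
\label{class}
\end{equation}
Write $\theta^m=\omega^{m4}$ and $\zeta^m=k^{m4}$. Let $\hat D$ and $\hat R^{mn}$ be the covariant derivative and curvature of $\omega^{mn}$, and let $\bar D$ and $\bar R^{mn}$ be their parts tangent to $\Sigma$. Then
\[
R^{mn}=\hat R^{mn}-\theta^m\theta^n,\qquad R^{m4}=\hat D\theta^m .
\]
The boundary conditions, on the pulled-back forms, are
\begin{align}
\theta^m=e^m/y_0,\qquad \zeta^m=h^m/y_0\qquad&\text{at } y=y_0,\label{wall}\\
h^m=\gamma\,e^m\qquad&\text{at } y=L.\label{brane}
\end{align}
The first condition in \eqref{wall} fixes the extrinsic curvature of the wall, and the second is its counterpart for $(k,h)$. In \eqref{brane}, $\gamma$ is a constant, which corresponds to $\tilde h/4$ in Ref.~\cite{cataldo}.

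For any expression $X(\omega,e)$, set
\begin{equation}
\langle X\rangle=(\partial_\tau+\alpha)\,X(\omega+\tau k,\,e+\tau h)\big|_{\tau=0}.
\end{equation}
With this notation $\mathcal L=\varepsilon_{abcde}\big[\tfrac23R^{ab}e^ce^de^e+s\langle R^{ab}R^{cd}e^e\rangle\big]$. The action is
\begin{equation}
S=\frac1{8\kappa_5}\Big[\int_M\mathcal L+\int_{y=L}B_1-\int_{y=y_0}B_0\Big]+S_{\rm m}[\tilde e,\psi],
\label{S}
\end{equation}
where $\tilde e^m=e^m|_{y=L}$. The matter action $S_{\rm m}$ is arbitrary, provided it depends on the gravitational fields only through $\tilde e^m$. The boundary terms are
\begin{align}
B_1&=\tfrac43\varepsilon_{mnpq}\theta^me^ne^pe^q+4s\langle\Pi_qe^q\rangle,
\qquad \Pi_q=\varepsilon_{mnpq}\theta^m\big(\hat R^{np}-\tfrac13\theta^n\theta^p\big),\\
B_0&=\tfrac13\varepsilon_{mnpq}\theta^me^ne^pe^q+2s\big\langle\varepsilon_{mnpq}\theta^m\big(\hat R^{np}-\tfrac12\theta^n\theta^p\big)e^q\big\rangle .
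\end{align}
They are the $\mathfrak B_5$ versions of the Myers term~\cite{myers} and of the term of Mora, Olea, Troncoso and Zanelli~\cite{motz}. Neither introduces a new coupling.

To find the boundary equations, use $\hat D\Pi_q=\varepsilon_{mnpq}R^{mn}R^{p4}$ to obtain
\begin{align}
\varepsilon_{abcde}R^{ab}R^{cd}e^e+4\,d(\Pi_qe^q)&=\varepsilon_{mnpq}R^{mn}R^{pq}e^4-4\,\Pi_q\hat De^q,\nonumber\\
\varepsilon_{abcde}R^{ab}e^ce^de^e+2\,d(\varepsilon_{mnpq}\theta^me^ne^pe^q)&=\varepsilon_{mnpq}\big(3R^{mn}e^pe^qe^4-6\,\theta^m\hat De^ne^pe^q\big).
\end{align}
Thus $\mathcal L+dB_1$ contains no derivatives of $\theta$ or $\zeta$. Terms with a factor $e^4$ or $h^4$ pull back to zero on the boundaries. The variation of $\int_M(\mathcal L+dB_1)$ therefore has the boundary part $4\int_{L}\Theta-4\int_{y_0}\Theta$, where
\begin{equation}
\Theta=\varepsilon_{mnpq}\theta^me^ne^p\delta e^q+s\big\langle\Pi_q\,\delta e^q+\varepsilon_{mnpq}\theta^m\delta\omega^{np}\bar De^q\big\rangle .
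\label{Theta}
\end{equation}
The rest of the bracket in \eqref{S} is $\int_{y_0}(B_1-B_0)$. Under \eqref{wall},
\begin{equation}
B_1-B_0=\varepsilon_{mnpq}\Big[\frac{e^me^ne^pe^q}{y_0}+s\Big\langle\frac{2\bar R^{mn}e^pe^q}{y_0}-\frac{e^me^ne^pe^q}{3y_0^3}\Big\rangle\Big].
\end{equation}
Its variation equals $4\Theta$ up to an exact form, so the wall contributes no further equation. On the brane,
\begin{equation}
\frac1{2\kappa_5}\int_{y=L}\Theta+\delta S_{\rm m}=0
\label{junction}
\end{equation}
for all variations compatible with \eqref{brane}.

The action and the conditions \eqref{class}, \eqref{wall} and \eqref{brane} are invariant under local $SO(3,1)$ rotations. They are also invariant under the $\mathfrak B_5$ transformations
\begin{equation}
k^{mn}\to k^{mn}+\hat D\lambda^{mn},\qquad h^m\to h^m-\lambda^m{}_ne^n,\qquad \zeta^m\to\zeta^m-\lambda^m{}_n\theta^n,
\label{Z}
\end{equation}
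with $\lambda^{mn}=0$ on the brane. These two families are the gauge transformations referred to below.

\subsection{The Equivalence}

By a \emph{solution} we mean a configuration \eqref{class} with $T^a=0$ that obeys \eqref{wall}, \eqref{brane}, \eqref{junction} and all of \eqref{eqh}--\eqref{eqw} other than $\mathcal H_4=\mathcal E_4=0$.

Let $F^{mn}=\bar R^{mn}-\theta^m\theta^n$ be the tangential part of $R^{mn}$. At each point, consider the linear map
\begin{equation}
\mathbb F:\ X^p\longmapsto\varepsilon_{mnpq}F^{mn}X^p
\end{equation}
from vector-valued one-forms to covector-valued three-forms on $\Sigma$. Both spaces have dimension 16. We call a solution \emph{generic} if $\mathbb F$ is invertible on a dense subset of the wall. Finally, put
\begin{equation}
u=\frac{s\gamma}{L^2},\qquad v=\frac{s\alpha}{L^2},\qquad z=\frac{y_0}{L},\qquad N=6u+3v+1-z^3 .
\end{equation}

\begin{theorem}\label{main}
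Assume $N\neq0$, and define
\begin{equation}
\Lambda=\frac3{L^2}\,\frac{4u+v-2-z^3}{6u+3v+1-z^3},\qquad \kappa=\frac{3\kappa_5}{LN}.
\label{Lambda}
\end{equation}
(i) Let $(\tilde g,\psi)$ satisfy the matter equations and
\begin{equation}
\tilde G_{\mu\nu}+\Lambda\tilde g_{\mu\nu}=\kappa\,T_{\mu\nu},
\label{einstein}
\end{equation}
and let $\tilde\omega$ be the Levi-Civita connection of a tetrad $\tilde e$ for $\tilde g$. Then
\begin{gather}
e^m=y\,\theta^m,\quad \theta^m=\tilde e^m/L,\quad \omega^{mn}=\tilde\omega^{mn},\quad h^m=\chi\,\theta^m,\quad\zeta^m=\chi'\theta^m,\quad k^{mn}=0,\label{lift}\\
s\chi(y)=\frac{y^3}6+\nu y+\frac{y_0^3}3,\qquad \nu=L^2\Big(u-\frac16-\frac{z^3}3\Big),\label{chi}
\end{gather}
is a solution.

(ii) Conversely, in every generic solution the brane fields satisfy the matter equations and \eqref{einstein}. Up to a gauge transformation, $e^a$, $\omega^{ab}$, $h^a$ and $\zeta^m$ are given by \eqref{lift} and \eqref{chi}.
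\end{theorem}

The only field left undetermined in (ii) is the tangential part of $k^{mn}$ away from the brane. It has no effect on the other fields, and it is absent from the torsion-free Lagrangian of Refs.~\cite{diaz,gomez}. The five-dimensional metric is
\begin{equation}
ds^2=dy^2+\frac{y^2}{L^2}\,\tilde g_{\mu\nu}dx^\mu dx^\nu ,\qquad y_0\le y\le L,
\label{cone}
\end{equation}
which is regular wherever $\tilde g$ is.

Genericity is a mild requirement. For \eqref{lift},
\begin{equation}
F^{mn}=\tilde R^{mn}-\tilde e^m\tilde e^n/L^2 .
\label{F}
\end{equation}
The map $X^p\mapsto\varepsilon_{mnpq}\tilde e^m\tilde e^nX^p$ is invertible, so at each point $\det\mathbb F$ is a polynomial of degree 16 in $L^{-2}$. Applying this on a countable dense set of points shows that any given metric $\tilde g$ meets the condition for all but countably many $L$.

We prove (ii) in three steps, and then (i).

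\subsection{Rigidity of the Bulk Metric}
\label{sec:rigid}

A local Lorentz rotation sets $\omega^{mn}_y=0$. The $dy$ part of $T^4=-\theta_me^m=0$ gives $\theta^m_y=0$. The condition $T^m=0$ then splits into
\begin{equation}
\theta^m=e'^m,\qquad \bar De^m=0 .
\label{torsion}
\end{equation}
Let $w^{mn}=\omega'^{mn}$ and $C^m=\bar D\theta^m$, so that
\begin{equation}
R^{mn}=F^{mn}+dy\,w^{mn},\qquad R^{m4}=C^m+dy\,\theta'^m .
\end{equation}
Differentiating $\bar De^m=0$ and the definition of $C^m$ with respect to $y$ gives
\begin{equation}
C^m=-w^m{}_ne^n,\qquad C'^m=\bar D\theta'^m+w^m{}_n\theta^n .
\label{C}
\end{equation}
The map $w^{mn}\mapsto w^m{}_ne^n$ is a linear isomorphism, by the algebraic fact that makes the torsion-free connection unique. On the wall, \eqref{wall} gives $C^m=\bar De^m/y_0=0$. Hence
\begin{equation}
w^{mn}(x,y_0)=0 .
\label{w0}
\end{equation}

The $dy$ part of $\mathcal H_q=0$ reads
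\begin{equation}
\varepsilon_{mnpq}F^{mn}\theta'^p=-\varepsilon_{mnpq}w^{mn}C^p .
\end{equation}
By \eqref{C}, the right side is quadratic in $w$. Wherever $\mathbb F$ is invertible, we therefore have
\begin{equation}
\theta'^m=Q^m(w,w),
\label{Q}
\end{equation}
where $Q^m$ is bilinear with smooth coefficients. Eliminating $C^m$ between the two equations \eqref{C} gives
\begin{equation}
w'^m{}_ne^n=-2\,w^m{}_n\theta^n-\bar D\big[Q^m(w,w)\big].
\label{wprime}
\end{equation}
The last term expands as $(\bar DQ)(w,w)+Q(\bar Dw,w)+Q(w,\bar Dw)$. Each piece contains an undifferentiated factor of $w$.

For a given smooth solution, we may regard everything except that factor as a known continuous coefficient. At each fixed $x$, Eq.~\eqref{wprime} then has the form $w'=\mathcal M(x,y)\,w$, a linear homogeneous ordinary differential equation. By \eqref{w0} and \eqref{Q}, $w=0$ and $\theta'=0$ on every segment $\{x\}\times[y_0,y]$ along which $\mathbb F$ is invertible.

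It remains to show that invertibility persists up to the brane. Fix $x$ with $\mathbb F(x,y_0)$ invertible, and suppose that $y_*\le L$ is the first point at which $\mathbb F(x,\cdot)$ is singular. For $y<y_*$, compactness gives a neighborhood $U$ of $x$ such that $\mathbb F$ is invertible on $U\times[y_0,y]$. On that set $w=\theta'=0$, and so
\[
F'^{mn}=\bar Dw^{mn}-\theta'^m\theta^n-\theta^m\theta'^n=0 .
\]
By continuity $\mathbb F(x,y_*)=\mathbb F(x,y_0)$, which is a contradiction.

Thus $w=\theta'=0$ over a dense set of points $x$, and by continuity on all of $M$. With \eqref{torsion} and \eqref{wall}, this gives $e^m=y\,\theta^m(x)$, $\theta^m=\tilde e^m/L$ and $\omega^{mn}=\tilde\omega^{mn}$. The curvature is
\begin{equation}
R^{mn}=F^{mn}(x),\qquad R^{m4}=0,
\label{curv}
\end{equation}
with $F^{mn}$ as in \eqref{F}. This step did not involve $h^a$, $k^{ab}$ or the brane.

\subsection{The Fields $h^a$ and $k^{ab}$}

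The transformation \eqref{Z} with $\lambda^{mn}=\int_y^Lk^{mn}_y\,dy$ sets $k^{mn}_y=0$. With \eqref{curv} and $T^a=0$, Eq.~\eqref{eqw} and $\mathcal E_q=0$ reduce to
\begin{equation}
\varepsilon_{mnpq}F^{mn}\Psi^p=0,\qquad F^{mn}\Psi^4=0,\qquad \varepsilon_{mnpq}F^{mn}\Phi^{p4}=0,
\label{three}
\end{equation}
where
\begin{equation}
\Psi^m=\hat Dh^m+k^m{}_ne^n+\zeta^mdy,\qquad \Psi^4=-\theta_mh^m-\zeta_me^m,\qquad \Phi^{m4}=e^mdy+s\big(\hat D\zeta^m+k^m{}_n\theta^n\big).
\label{comps}
\end{equation}
Let $\iota$ denote contraction with $\partial_y$, and work at a point where $\mathbb F$ is invertible. The first and third equations in \eqref{three} give $\iota\Psi^m=0$ and $\iota\Phi^{m4}=0$. The second shows that $X^p=n^p\,\iota\Psi^4$ lies in the kernel of $\mathbb F$ for every vector $n^p$, so $\iota\Psi^4=0$. By continuity, all three relations hold everywhere.

By \eqref{comps}, the relation $\iota\Psi^4=0$ means $\zeta^m_y=0$. The other two then become
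\begin{equation}
h'^m=\zeta^m,\qquad s\,\zeta'^m=y\,\theta^m .
\end{equation}
Integration gives
\[
sh^m=\tfrac16y^3\theta^m+y\,\eta^m(x)+\eta_0^m(x),
\]
with two arbitrary one-forms $\eta^m$ and $\eta_0^m$. The wall condition $h^m=y_0\zeta^m$ fixes $\eta_0^m=\tfrac13y_0^3\theta^m$. The brane condition \eqref{brane} fixes $\eta^m=\nu\,\theta^m$. This proves \eqref{chi}. On the brane,
\begin{equation}
s\,\zeta^m=L\Big(u+\frac{1-z^3}3\Big)\tilde e^m .
\label{zetaL}
\end{equation}

\subsection{The Equation on the Brane}

For $\bar De^m=0$, expanding \eqref{Theta} gives
\begin{equation}
\Theta=\varepsilon_{mnpq}\big[\theta^me^ne^p+s\,\zeta^mF^{np}+s\,\theta^m\bar Dk^{np}\big]\delta e^q
+s\,\Pi_q\big(\delta h^q+\alpha\,\delta e^q\big)+s\,\varepsilon_{mnpq}\theta^m\delta\omega^{np}\Psi^q .
\label{Theta2}
\end{equation}
The variation $\delta\omega^{np}$ is arbitrary, so $\theta^{[m}\Psi^{q]}=0$ on the brane. Since $\theta^m$ is invertible, the pullback of $\Psi^q$ vanishes. There $\bar Dh^m=\gamma\bar D\tilde e^m=0$, so $k^m{}_n\tilde e^n=0$. Hence the pullback of $k^{mn}$ vanishes as well.

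Now insert $\delta h^q=\gamma\,\delta\tilde e^q$, together with \eqref{F} and \eqref{zetaL}:
\begin{align}
\Theta&=\varepsilon_{mnpq}\tilde e^m\Big[\frac{\tilde e^n\tilde e^p}{L}+L\Big(u+\frac{1-z^3}3\Big)\Big(\tilde R^{np}-\frac{\tilde e^n\tilde e^p}{L^2}\Big)+L(u+v)\Big(\tilde R^{np}-\frac{\tilde e^n\tilde e^p}{3L^2}\Big)\Big]\delta\tilde e^q\nonumber\\
&=\varepsilon_{mnpq}\tilde e^m\Big[\frac{LN}3\tilde R^{np}-\frac{4u+v-2-z^3}{3L}\,\tilde e^n\tilde e^p\Big]\delta\tilde e^q .
\label{Theta3}
\end{align}
Comparison with \eqref{EH} shows that \eqref{junction} is exactly the system of matter equations and \eqref{einstein}, with the constants \eqref{Lambda}. This proves (ii).

To prove (i), start from \eqref{lift}. The torsion vanishes and \eqref{curv} holds, so \eqref{eqk} and $\mathcal H_q=0$ are satisfied. From \eqref{comps},
\[
\Psi^m=\chi'(dy\,\theta^m+\theta^mdy)=0,\qquad \Psi^4=0,\qquad \Phi^{m4}=(y-s\chi'')\,\theta^mdy=0 .
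\]
Hence \eqref{eqw} and $\mathcal E_q=0$ hold. The function \eqref{chi} satisfies $\chi(y_0)=y_0\chi'(y_0)$ and $\chi(L)=\gamma L$, which are the boundary conditions on $h^m$. Finally, \eqref{junction} follows from \eqref{Theta3} and \eqref{einstein}. Genericity was not needed in this direction. \hfill$\square$

As a check, for $u=v=0$ Eq.~\eqref{Lambda} gives $\kappa_5/\kappa=\int_{y_0}^L(y/L)^2dy$, the familiar relation between the Planck masses in a warped compactification.

\section{Spherically Symmetric Solutions and the Normal Equations}
\label{sec:spherical}

Consider a metric for which $F^{mn}=f_{mn}\tilde e^m\tilde e^n$ (no sum). Each of the twelve off-diagonal components of $X^p$ is multiplied under $\mathbb F$ by the $f_{mn}$ of the complementary index pair, up to a constant factor. The four diagonal components are mixed by the symmetric matrix with the same entries and zero diagonal. Therefore
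\begin{equation}
\det\mathbb F\propto\big(x_1^2+x_2^2+x_3^2-2x_1x_2-2x_2x_3-2x_3x_1\big)\prod_{m<n}f_{mn}^2,
\label{det}
\end{equation}
where $x_1=f_{01}f_{23}$, $x_2=f_{02}f_{13}$ and $x_3=f_{03}f_{12}$.

The Kottler metric is
\begin{equation}
d\tilde s^2=-U\,dt^2+\frac{dr^2}U+r^2d\Omega^2,\qquad U=1-\frac{2\mathsf m}r-\frac\Lambda3r^2 .
\end{equation}
Put $\mu=\Lambda/3-L^{-2}$ and $\xi=\mathsf m/r^3$. Then $f_{01}=f_{23}=\mu+2\xi$, and the other four coefficients equal $\mu-\xi$. Hence
\begin{equation}
\det\mathbb F\propto\mu\,(4\xi-\mu)(\mu+2\xi)^6(\mu-\xi)^8 .
\end{equation}
For $\Lambda\ne3/L^2$, this vanishes on at most three radii. The Kottler black hole is then a generic solution, and its extension into the bulk is unique in the sense of Theorem~\ref{main}. Birkhoff's theorem also carries over to generic solutions with an empty, spherically symmetric brane. Kerr-de Sitter black holes and stellar interiors lift by part (i).

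We now examine the two equations that were set aside.

\textit{(i) The equation conjugate to $e^4$ fixes the radius.} Take $\alpha=0$. For the lift \eqref{lift},
\[
\Phi^{mn}=(y^2-2s\chi')\,\theta^m\theta^n=-2\nu\,\theta^m\theta^n ,
\]
and so
\begin{equation}
\mathcal E_4=2\varepsilon_{mnpq}F^{mn}\Phi^{pq}=-\frac{8\nu}{L^2}\Big(\tilde R-\frac{12}{L^2}\Big)\mathrm{vol}.
\end{equation}
This vanishes for all brane geometries precisely when $\nu=0$, that is, when
\begin{equation}
L^2+\frac{2y_0^3}L=6s\gamma .
\label{radius}
\end{equation}
The left side increases from $3y_0^2$ as $L$ grows from $y_0$. There is thus exactly one admissible radius whenever $2s\gamma>y_0^2$. At that radius, every solution of \eqref{einstein} lifts to a solution of all the bulk equations except $\mathcal H_4=0$. Equation~\eqref{Lambda} then gives $\Lambda L^2=(z^3-4)/(2+z^3)<0$, so acceleration requires a positive brane tension in this case.

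\textit{(ii) The equation conjugate to $h^4$ cannot be restored.} Suppose that $h^4$ is dynamical, while the conditions on the vielbein and on $\theta^m$ are kept. The argument of Sec.~\ref{sec:rigid} is unchanged, so a generic torsion-free solution still has the form \eqref{cone}. The additional equation $\mathcal H_4=\varepsilon_{mnpq}F^{mn}F^{pq}=0$ reads
\begin{equation}
\tilde R_{\mu\nu\rho\sigma}\tilde R^{\mu\nu\rho\sigma}-4\tilde R_{\mu\nu}\tilde R^{\mu\nu}+\tilde R^2-\frac{4\tilde R}{L^2}+\frac{24}{L^4}=0 .
\label{euler}
\end{equation}
This is the type of scalar constraint met in Refs.~\cite{barcelo,nastase}. For the Kottler metric it becomes $48\,\mathsf m^2/r^6+24\mu^2=0$, which is impossible for $\mathsf m\neq0$. The restriction $h^4=0$, which was postulated in Ref.~\cite{diaz}, is therefore what allows these black holes to exist in the present setting.

\section{$\Lambda$CDM Cosmology from the Exact Compactification}
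\label{sec:cosmology}

For a Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) brane with scale factor $a(t)$, Hubble rate $H$ and spatial curvature $\mathsf k$,
\begin{equation}
f_{0i}=A\equiv\frac{\ddot a}a-\frac1{L^2},\qquad f_{ij}=B\equiv H^2+\frac{\mathsf k}{a^2}-\frac1{L^2}.
\end{equation}
Equation~\eqref{det} gives $\det\mathbb F\propto A^8B^8$. Theorem~\ref{main} yields
\begin{equation}
H^2+\frac{\mathsf k}{a^2}=\frac\Lambda3+\frac\kappa3\rho,\qquad \frac{\ddot a}a=\frac\Lambda3-\frac\kappa6(\rho+3p),
\end{equation}
with no term in $\rho^2$ and no dark radiation. For dust and radiation with $\kappa>0$, both $A$ and $B$ are strictly monotonic functions of $a$. Each vanishes for at most one value of $a$, so the $\Lambda$CDM solution is generic.

The theorem assumes no symmetry and no weak-field expansion. It therefore covers inhomogeneous cosmologies and nonlinear structure as well. The condition $h^4=0$ is again essential: for an FLRW brane, \eqref{euler} reduces to $AB=0$, which $\Lambda$CDM violates.

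\subsection{Regimes of the Cosmological Constant}

Equation~\eqref{Lambda} can be rearranged as
\begin{equation}
\Lambda=\frac2{L^2}-\frac{8+z^3+3v}{N L^2}.
\label{Lambda2}
\end{equation}
In the strong-field regime $|u|\gg1+|v|$, the couplings drop out and
\begin{equation}
\Lambda\simeq\frac2{(\pi r_c+y_0)^2}.
\label{strong}
\end{equation}
The saturation found in Ref.~\cite{cataldo} thus survives in the exact treatment, with a different coefficient and with the remainder given by \eqref{Lambda2}. In the weak-field regime $|u|,|v|\ll1-z^3$, the constant does not tend to zero. It approaches the negative value $-3(2+z^3)/[(1-z^3)L^2]$ produced by the warping.

Because matter is present, the sign of Newton's constant can be used to select among the branches. They are listed in Table~\ref{tab}. For $\alpha=0$, attractive gravity implies the bound $\Lambda<2/L^2<2/(\pi r_c)^2$.

\begin{table}[h]
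\centering
\begin{tabular}{ccc}
\hline\hline
Range of $u$ & Sign of $\kappa$ & Cosmological constant\\
\hline
$u>(2+z^3)/4$ & $+$ & $0<\Lambda<2/L^2$\\
$-(1-z^3)/6<u\le(2+z^3)/4$ & $+$ & $\Lambda\le0$\\
$u<-(1-z^3)/6$ & $-$ & $\Lambda>2/L^2$\\
\hline\hline
\end{tabular}
\caption{Branches of Eq.~\eqref{Lambda} for $\alpha=0$ and $\kappa_5>0$.}
\label{tab}
\end{table}

\subsection{A Value Independent of the Couplings}

One may also drop \eqref{brane} and let $h^m$ vary freely on the brane. The dependence of $\Lambda$ on the couplings then disappears without any limit being taken.

\begin{theorem}\label{free}
If $h^m$ is free on the brane, every generic solution satisfies
\begin{equation}
\tilde G_{\mu\nu}+\frac1{(\pi r_c+y_0)^2}\,\tilde g_{\mu\nu}=0,
\label{freeeq}
\end{equation}
for all $s\neq0$, $\alpha$, $\kappa_5$ and $S_{\rm m}$. Conversely, if $S_{\rm m}$ is a vacuum energy $\rho_{\rm vac}$ of any size, every metric obeying \eqref{freeeq} lifts to a solution.
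\end{theorem}

Section~\ref{sec:rigid} did not use \eqref{brane}, so $\theta^m=\tilde e^m/L$ still holds. The coefficient of $\delta h^q$ in \eqref{Theta2} must now vanish separately:
\[
\varepsilon_{mnpq}\tilde e^m\Big(\tilde R^{np}-\frac{\tilde e^n\tilde e^p}{3L^2}\Big)=0 .
\]
By \eqref{EH}, this is \eqref{freeeq}.

For the converse, use \eqref{lift} and \eqref{chi} with $u$ as an integration constant. The bulk equations, the wall conditions and the $\delta\omega$ equation hold as before. By \eqref{freeeq} and \eqref{zetaL}, the first term of \eqref{Theta2} equals
\[
\frac{7+2z^3-6u}{9L}\,\varepsilon_{mnpq}\tilde e^m\tilde e^n\tilde e^p\delta\tilde e^q ,
\]
while $\delta S_{\rm m}=-\tfrac16\rho_{\rm vac}\int\varepsilon_{mnpq}\tilde e^m\tilde e^n\tilde e^p\delta\tilde e^q$. Equation~\eqref{junction} is therefore solved by
\[
u=\frac{7+2z^3}6-\frac{\kappa_5\rho_{\rm vac}L}2 .
\]
This completes the proof. \hfill$\square$

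With this boundary condition the vacuum energy is absorbed by $h^m$ and does not curve the brane. Ordinary matter does not curve it either, so $\Lambda$CDM requires \eqref{brane}. Under that condition a vacuum energy shifts $\Lambda$ by $\kappa\rho_{\rm vac}$, as in GR.

\subsection{The Size of the Extra Dimension}

Take $\Lambda\approx1.1\times10^{-52}\,\mathrm m^{-2}$~\cite{planck} and neglect the vacuum energy on the brane. In the strong-field regime, \eqref{strong} gives
\begin{equation}
\pi r_c+y_0\approx1.35\times10^{26}\,\mathrm m .
\end{equation}
For $y_0\ll r_c$ this means $r_c\approx4.3\times10^{25}\,\mathrm m$.

In an ordinary compactification, a dimension of this size would support very light Kaluza-Klein gravitons and would spoil Newton's law. Here Eq.~\eqref{Q} and the wall condition leave the metric no freedom to vary along $y$, and $h^m$ is fixed by its boundary conditions. By Theorem~\ref{main}, the brane geometry of every generic solution obeys \eqref{einstein} exactly. Within this sector, the model passes every classical test that GR passes, for any $r_c$. This answers, for the compactification studied here, the question of viability raised in Ref.~\cite{cataldo}.

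\section{Concluding Remarks}
\label{sec:conclusions}

We have solved the torsion-free EChS equations on an interval, with the normal components of $e^a$ and $h^a$ held fixed.

First, the generic solutions correspond exactly to the generic solutions of four-dimensional GR with matter. The warp factor and the profile of $h^a$, which were inputs in Refs.~\cite{diaz,gomez,cataldo}, are now consequences of the field equations.

Second, the cosmological and Newton constants are given in closed form by \eqref{Lambda}. The geometric origin of $\Lambda$ proposed in Ref.~\cite{cataldo} thereby extends from a reduced vacuum action to five-dimensional solutions with matter, including $\Lambda$CDM.

Third, the two equations omitted in the reduction have different roles. For $\alpha=0$, the one conjugate to $e^4$ can be satisfied by choosing the radius \eqref{radius}. The one conjugate to $h^4$ excludes Kottler black holes and $\Lambda$CDM.

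The scope of these results is limited in three ways. The condition $h^4=0$ breaks part of the $\mathfrak B_5$ symmetry, so the equivalence concerns the constrained theory; Sec.~\ref{sec:spherical} shows that it fails without the constraint. The uniqueness statement is classical, and it covers neither solutions with torsion nor those for which $\mathbb F$ is singular on an open set. Finally, the smallness of the observed $\Lambda$~\cite{weinberg} is not explained, since it still requires either a large length $L$ or a cancellation among the parameters.

\end{document}
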